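\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{High moments of a passive density in a flow of random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a passive density carried by Gaussian random waves of small
amplitude $\epsilon$ and arbitrary finite lifetime. We prove that its
moment of order $\alpha$ evolves exponentially with the rate
$\epsilon^4\alpha(\alpha-1)[G(\epsilon^2\alpha)+O(\epsilon)]$, uniformly
up to $|\alpha|\sim\epsilon^{-2}$. We find the function $G$ explicitly for
any wave spectrum, polarization and space dimension; the known
fourth-order growth rate corresponds to $G(0)$. When waves close to
breaking are excluded, the same function describes all moments up to a
critical order, which we also find. It shows that the large deviations of
the density are not lognormal.
\end{abstract}

\maketitle

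A compressible random flow turns a uniform density $\phi$ into a pattern of
clumps and voids \cite{FGV,BFF}. At long times this process is described by
the growth rates of the moments,
\begin{equation}\label{def}
\lambda(\alpha)=\lim_{t\to\infty}t^{-1}\ln\langle\phi^\alpha\rangle .
\end{equation}
The slope $\lambda'(1)$ is minus the sum of the Lyapunov exponents, that
is, the entropy production rate \cite{Ruelle}. Large positive and negative
$\alpha$ probe the densest clumps and the emptiest voids. For a velocity
that is white in time, $\lambda(\alpha)$ is a parabola and the density is
lognormal \cite{KG,FGV}. Much less is known when the correlation time is
finite. The Lyapunov exponents have been expanded in the Kubo number
\cite{GM}, and there are rigorous results on the steady state and the
diffusion of a single particle \cite{KP,KK,Motions}.

Small-amplitude waves transport matter through the fluctuations of their
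Stokes drift \cite{HH}. Balk, Falkovich and Stepanov \cite{BFS} obtained
$\lambda(2)$ for Gaussian waves at the fourth order of a formal expansion
in the amplitude $\epsilon$, and raised the question of the whole function
$\lambda(\alpha)$. Vucelja, Falkovich and Fouxon \cite{VFF} computed
$\lambda'(1)$ at the same order. For non-interacting waves they found
$\lambda'(1)=\lambda(2)/2$, as expected for a short-correlated flow. For
waves on a water surface the fourth-order term vanishes \cite{VF}. All
these calculations concern the first two cumulants of $\ln\phi$.

Here we find $\lambda(\alpha)$ for $|\alpha|$ up to order $\epsilon^{-2}$.
This amounts to summing the terms $(\epsilon^2\alpha)^l$ for all $l$, of
which the rate of \cite{BFS} is the first. The result is proved at fixed
$\epsilon$ and infinite time, with a uniform error bound, for waves of
finite lifetime. The reason why a closed answer exists is simple. Over one
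lifetime a particle hardly moves, so its compression is close to a
quadratic functional of the wave field at a fixed point, and each frequency
contributes to such a functional independently. The small displacements of
the particle do matter at $\alpha\sim1$, but there their effect is fixed by
the conservation of volume and mass. We obtain explicit formulas for
isotropic spectra, the critical order of the moments, and the Cram\'er
function. We also find that a flow with both potential and solenoidal
components can have a zero fourth-order rate.

Let $\partial_t\phi+{\rm div}({\bf v}\phi)=0$ in $d$ dimensions, with
$\phi=1$ at $t=0$. We write the velocity as ${\bf v}=\epsilon{\bf u}$,
${\bf u}=\partial_t\bm\xi$, and take the displacement field to be a sum of
packets born at random places and times,
\begin{equation}\label{model}
\bm\xi({\bf r},t)=\int g({\bf r}-{\bf y},t-s)\,W(d{\bf y}\,ds).
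\end{equation}
Here $W$ is a vector Gaussian white noise. The real matrix $g({\bf r},t)$
is smooth, vanishes outside $0\le t\le T$, and decays together with its
derivatives faster than any power of $r$. We assume nothing else about $g$.
The spectrum $E$ is defined by
\[
\langle{\bf u}({\bf r},t){\bf u}^T(0,0)\rangle=
\int E_{{\bf k},\omega}\,e^{i({\bf k}\cdot{\bf r}-\omega t)}d{\bf k}\,d\omega .
\]

To describe waves with a smooth dispersion law $\Omega_{\bf k}$ and a
polarization matrix $e_{\bf k}=f_{\bf k}f_{\bf k}^\dagger$, take
\begin{gather*}
g=T^{-1/2}h(t/T)\,({\rm Re}\,\psi,\;{\rm Im}\,\psi),\\
\psi=(2\pi)^{-d/2}\int \Omega_{\bf k}^{-1}f_{\bf k}\,
e^{i({\bf k}\cdot{\bf r}-\Omega_{\bf k}t)}d{\bf k}.
\end{gather*}
The envelope $h$ is smooth and supported in $[0,1]$, with $\int h^2=1$. The
matrix $f_{\bf k}$ is smooth and has a compact support on which
$\Omega_{\bf k}>0$ and $\nabla\Omega_{\bf k}\ne0$. The covariance of
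$\bm\xi$ is then that of free waves times $\int h(s)h(s+t/T)ds$, so the
spectral lines have the width $1/T$. As $T\to\infty$ one gets the
wave-turbulence spectrum used in \cite{BFS},
\begin{equation}\label{sharp}
E_{{\bf k},\omega}=\tfrac12e_{\bf k}\,\delta(\omega-\Omega_{\bf k}),
\qquad\omega>0 .
\end{equation}
In the proofs $g$ is fixed and $T$ is the unit of time. The letter $C$
denotes constants that depend on $g$ but not on $\epsilon$ or $t$.

Let ${\bf R}(t)$ be the trajectory that starts at the origin and $J(t)$ the
Jacobian of the flow along it, so that $\phi({\bf R}(t),t)=1/J$. Passing
from the current to the initial position in a homogeneous average gives
\begin{equation}\label{EL}
\langle\phi^\alpha\rangle=\langle J^{1-\alpha}\rangle .
\end{equation}
Put $\theta={\rm div}\,\bm\xi$ and $q={\bf u}\cdot\nabla\theta$. On the
trajectory, ${\rm div}\,{\bf v}=\epsilon\,d\theta/dt-\epsilon^2q$. Hence we
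have the exact relation
\begin{equation}\label{lnJ}
\ln J=\epsilon\,\theta({\bf R}(s),s)\Big|_0^t
-\epsilon^2\int_0^tq({\bf R}(s),s)\,ds .
\end{equation}
The first term does not accumulate. By (\ref{EL}), the integral of $q$
enters the moment with the coefficient $x=\epsilon^2(\alpha-1)$.

Let us first solve the problem for a particle at rest. Write
$q=\frac12\Phi^T\Sigma\Phi$, where $\Phi=({\bf u},\nabla\theta)$ and the
matrix $\Sigma$ exchanges the two halves of $\Phi$. In Fourier space
$\nabla\theta=-iK{\bf u}/\omega$ with $K={\bf k}{\bf k}^T$. Therefore
$\Sigma$ times the spectral density
$\int e^{i\omega t}\langle\Phi(0,t)\Phi^T(0,0)\rangle dt$ is the
$2d\times2d$ matrix
\begin{gather}
{\cal M}(\omega)=2\pi
\begin{pmatrix}-iM_1/\omega&M_2/\omega^2\\
M_0&iM_1^\dagger/\omega\end{pmatrix},\label{M}\\
(M_0,M_1,M_2)=\int(E,\;KE,\;KEK)\,d{\bf k}.\nonumber
\end{gather}
It is regular at $\omega=0$ because ${\bf u}$ is a time derivative. Its
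eigenvalues $\mu_i(\omega)$ are real, since $\Sigma$ is symmetric and the
spectral density is non-negative. They sum to zero, since ${\rm tr}\,KE$ is
real. Let $\mu_-\le0\le\mu_+$ be their extreme values over all $i$ and
$\omega$. Put $x_\pm=1/\mu_\pm$, or $x_\pm=\pm\infty$ if all $\mu_i$
vanish. For $x_-<x<x_+$ define
\begin{equation}\label{Lambda}
\Lambda(x)=x^2G(x)=-\frac1{4\pi}\int_{-\infty}^\infty\!
\ln\det[1-x{\cal M}(\omega)]\,d\omega .
\end{equation}
The function $G$ is analytic near $x=0$. Since $-\ln(1-z)>z$ for $z\neq0$,
it is strictly positive unless all $\mu_i$ vanish identically.

We call the part $\bm\xi_j$ of (\ref{model}) with birth times $j\le s<j+1$
the $j$th generation. Different generations are independent, and $\bm\xi_j$
vanishes outside $j\le t\le j+2$. Let $I_m$ be the integral of $q(0,t)$
over all $t$, computed for the field $\bm\xi_0+\dots+\bm\xi_{m-1}$. Then
\begin{equation}\label{Szego}
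\lim_{m\to\infty}m^{-1}\ln\langle e^{xI_m}\rangle=\Lambda(x),
\qquad x_-<x<x_+ ,
\end{equation}
while for $x$ outside $[x_-,x_+]$ the average is infinite at large $m$.

This is a version of the Szeg\H o--Kac theorem \cite{Kac,BD}, and we recall
the argument. Write $\Phi(0,\cdot)={\cal G}W$. Then
$I_m=\frac12(W,{\cal H}_mW)$, where the trace-class operator ${\cal H}_m$
is the restriction of ${\cal H}={\cal G}^\dagger\Sigma{\cal G}$ to birth
times in $[0,m)$. The average equals $\det(1-x{\cal H}_m)^{-1/2}$ if
$x{\cal H}_m<1$ and is infinite otherwise. The operator ${\cal H}$ is a
convolution in time of unit range, and its symbol has the same nonzero
eigenvalues as ${\cal M}(\omega)$. So the spectrum of ${\cal H}_m$ lies in
$[\mu_-,\mu_+]$, and its edges tend to $\mu_\pm$. In the trace of the $l$th
power, only the times within distance $l$ of the ends feel the restriction:
\[
{\rm Tr}\,{\cal H}_m^l=\frac m{2\pi}\int{\rm tr}\,{\cal M}^l\,d\omega+O(1),
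\qquad{\rm Tr}\,{\cal H}_m=0 .
\]
Approximating $z^{-2}[\ln(1-xz)+xz]$ by polynomials uniformly on
$[\mu_-,\mu_+]$ now gives (\ref{Szego}).

We turn to the moving particle and prove the main result. There are
$x_0,\epsilon_0>0$, depending only on $g$, such that for
$0<\epsilon<\epsilon_0$ and all real $\alpha$ with
$|\alpha|\le x_0\epsilon^{-2}$ the limit (\ref{def}) exists and
\begin{equation}\label{main}
\lambda(\alpha)=\epsilon^4\alpha(\alpha-1)
\left[G(\epsilon^2\alpha)+O(\epsilon)\right],
\end{equation}
with the error uniform in $\alpha$. We view the field from the particle, as
was done for flows with a finite dependence range in \cite{KP,KK}, and
apply Nagaev's spectral method \cite{Nagaev} to the resulting Markov chain.

Center each generation at the position that the particle has when this
generation appears:
\[
\bm\zeta_j({\bf r},t)=\bm\xi_j({\bf R}(j)+{\bf r},j+t),\quad
\bm\Delta_j={\bf R}(j+1)-{\bf R}(j).
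\]
For $j=-1$ we center at the origin and put $\bm\Delta_{-1}=0$. The point
${\bf R}(j)$ depends only on earlier generations, and $\bm\xi_j$ is
statistically homogeneous. Hence the $\bm\zeta_j$ are independent and
identically distributed. We measure their size by
\[
N(\bm\zeta)=1+\sup_{{\bf r},t}\left(|\bm\zeta|_4({\bf r},t)-r\right),
\]
where $|\cdot|_4$ is the largest modulus of the space-time derivatives of
orders $0$ to $4$. We abbreviate $N_j=N(\bm\zeta_j)$. By Borell's
inequality \cite{AT}, the supremum of $|\bm\zeta|_4$ over a unit cell has a
Gaussian tail, the same for every cell. Summing over the cells, we can fix
$a>0$ such that $\langle e^{3aN^2}\rangle<\infty$.

The pairs $(\bm\zeta_j,\bm\Delta_j)$ form a Markov chain. Given the state
$(\bm\zeta,\bm\Delta)$ and the next generation $\bm\zeta'$, the
displacement ${\bf y}(t)$ during the next unit of time obeys
\begin{gather*}
\dot{\bf y}=\epsilon\,\partial_t\bm\eta({\bf y},t),\qquad
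{\bf y}(0)=0,\qquad\bm\Delta'={\bf y}(1),\\
\bm\eta({\bf y},t)=\bm\zeta'({\bf y},t)+\bm\zeta({\bf y}+\bm\Delta,1+t).
\end{gather*}
Let $Q$ be the integral of
$q=\partial_t\bm\eta\cdot\nabla{\rm div}\,\bm\eta$ along this path, and
$Q^0$ the same integral along ${\bf y}\equiv0$. Put
$\rho=N(\bm\zeta)+|\bm\Delta|$, $N'=N(\bm\zeta')$ and $L=\rho+N'$. Since
$|\bm\eta|_4\le L+2|{\bf y}|$, Gronwall's inequality gives
$|{\bf y}|\le C\epsilon L$. Thus $|\bm\eta|_4\le CL$ on a ball containing
the path. Write $\partial=\partial/\partial\bm\Delta$. The same inequality,
applied to the linearized equation, gives
$|\partial{\bf y}|\le C\epsilon Le^{C\epsilon L}$. As $q$ contains at most
second derivatives of $\bm\eta$, we obtain
\begin{gather}
|\bm\Delta'|\le C\epsilon L,\qquad
|Q|+|Q^0|+|\partial Q^0|\le CL^2,\nonumber\\
|\partial\bm\Delta'|+|Q-Q^0|+|\partial(Q-Q^0)|
\le C\epsilon L^3e^{C\epsilon L}.\label{est}
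\end{gather}

For complex $x$ introduce the transfer operator
\[
(P_{x,\epsilon}F)(\bm\zeta,\bm\Delta)=
\left\langle e^{xQ}F(\bm\zeta',\bm\Delta')\right\rangle_{\bm\zeta'} .
\]
It acts on the Banach space of functions that are continuously
differentiable in $\bm\Delta$, with the norm
$\|F\|=\sup e^{-a\rho^2}(|F|+|\partial F|)$. The difference
$(P_{x,\epsilon}-P_{x,0})F$ is the average of
\[
(e^{xQ}-e^{xQ^0})F(\bm\zeta',\bm\Delta')
+e^{xQ^0}[F(\bm\zeta',\bm\Delta')-F(\bm\zeta',0)] .
\]
Its $\bm\Delta$-derivative is the average of the same expression with
$\partial$ acting on the exponentials, plus
$e^{xQ}\partial F(\bm\zeta',\bm\Delta')\,\partial\bm\Delta'$. This last
term is small because $\partial\bm\Delta'$ is, so no second derivative of
$F$ is needed. By (\ref{est}), every term is bounded by $\epsilon\|F\|$
times
\[
CL^5e^{C\epsilon L+C|x|L^2+a(N'+C\epsilon L)^2}
\le Ce^{a\rho^2+3aN'^2}.
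\]
The inequality holds for small $\epsilon$ and $|x|$, because
$L^2\le2\rho^2+2N'^2$. The same majorant shows that the series of
$P_{x,\epsilon}$ in powers of $x$ converges in norm. Averaging over
$\bm\zeta'$, we get
\begin{equation}\label{norm}
\|P_{x,\epsilon}-P_{x,0}\|\le C\epsilon,\qquad
\|P_{x,0}-P_{0,0}\|\le C|x| .
\end{equation}

The operator $P_{0,0}$ maps $F$ to the constant
$\ell F=\langle F(\bm\zeta,0)\rangle$, so it is a projection of rank one.
An operator close enough in norm to such a projection has one simple
eigenvalue near $1$, and the rest of its spectrum has modulus below $1/2$.
That eigenvalue and its spectral projection depend analytically on the
operator \cite{Kato}. Denote the eigenvalue of $P_{x,\epsilon}$ by
$e^{\Lambda_\epsilon(x)}$. By (\ref{norm}), there is a disc $|x|\le x_1$,
independent of $\epsilon$, in which $\Lambda_\epsilon$ is analytic and
\begin{equation}\label{close}
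|\Lambda_\epsilon(x)-\Lambda_0(x)|\le C\epsilon .
\end{equation}

For the sum $S_n=Q_0+\dots+Q_{n-1}$ over the first $n$ steps we have
\[
\langle e^{xS_n}\rangle=\ell P_{x,\epsilon}^n1
=[c+o(1)]\,e^{n\Lambda_\epsilon(x)},
\]
where $c$ is close to $1$ if $x_1$ and $\epsilon$ are small. The average
$\langle e^{xI_m}\rangle$ is expressed in the same way through
$P_{x,0}^{m-1}$. The first and last unit intervals only multiply the weight
in $\ell$ and the function $1$ by factors $e^{O(|x|N^2)}$, which leaves $c$
close to $1$. Comparison with (\ref{Szego}) shows that $\Lambda_0=\Lambda$
for small real $x$, and hence in the whole disc.

Now let $n$ be the integer part of $t$. By (\ref{lnJ}),
$\ln J=-\epsilon^2S_n+B$. The remainder $B$ consists of the boundary terms
and of the integral of ${\rm div}\,{\bf v}$ from $n$ to $t$, so that
\begin{equation}\label{B}
|B|\le C\epsilon\,(N_{-1}+N_{n-1}+N_n+|\bm\Delta_{n-1}|).
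\end{equation}
For small $\epsilon$, the first bound in (\ref{est}) gives by induction
$|\bm\Delta_j|\le\sum_{i\le j}2^{i-j}N_i$. Therefore every exponential
moment of $B$ is bounded uniformly in $t$. For real $|x|<x_1$ and $\beta>1$
close to $1$, H\"older's inequality then places the upper and lower growth
rates of $\langle e^{xS_n+(1-\alpha)B}\rangle$ between
$\beta\Lambda_\epsilon(x/\beta)$ and $\Lambda_\epsilon(\beta x)/\beta$.
Letting $\beta\to1$, we find
\begin{equation}\label{exact}
\lambda(\alpha)=\Lambda_\epsilon\big(\epsilon^2(\alpha-1)\big).
\end{equation}

At $\alpha\sim1$ the error in (\ref{close}) is much larger than the rate
itself. Here the conservation laws help. Since
$\langle\phi^0\rangle=\langle\phi\rangle=1$, Eq.~(\ref{exact}) shows that
$\Lambda_\epsilon$ has exact zeros at $x=-\epsilon^2$ and $x=0$. Hence
\[
G_\epsilon(x)=\frac{\Lambda_\epsilon(x)}{x(x+\epsilon^2)}
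\]
is analytic in the disc. On the circle $|x|=x_1$ it differs from $G$ by
$O(\epsilon)$, by (\ref{close}). By the maximum modulus principle the same
bound holds inside. Since $x(x+\epsilon^2)=\epsilon^4\alpha(\alpha-1)$,
this proves (\ref{main}) with $x_0=x_1/2$.

The function (\ref{exact}) is differentiable at $\alpha=1$. Chebyshev's
inequality and the Borel--Cantelli lemma therefore give
$n^{-1}\ln J(n)\to-\lambda'(1)$ with probability one. The sum of the
Lyapunov exponents is thus $-\epsilon^4[G(0)+O(\epsilon)]$. Note also that
Gaussianity was used only for the tail of $N$ and in (\ref{Szego}).
Equation (\ref{main}) holds for any independent, identically distributed,
homogeneous generations with the same smoothness and lifetime and with
$\langle e^{3aN^2}\rangle<\infty$, provided $\Lambda$ is defined as the
limit in (\ref{Szego}).

The constant $x_0$ is restricted by the tails of the Gaussian distribution,
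which allow amplitudes of order $1/\epsilon$. Real waves break before they
reach such amplitudes. Let us show that once these events are removed,
$\Lambda$ describes the moments on its entire interval of definition.
Choose a threshold $A(\epsilon)$ such that $A\to\infty$ and
$\epsilon A\to0$ as $\epsilon\to0$. Let $\chi=1$ if $N_j\le A$ for all
$-1\le j\le n$, and $\chi=0$ otherwise. This discards the trajectories that
have met a wave far larger than the typical one. For
$\alpha=1+x/\epsilon^2$ we claim that
\begin{equation}\label{cut}
\lim_{\epsilon\to0}\lim_{t\to\infty}
\frac{\ln\langle\chi J^{1-\alpha}\rangle}{t}=
\begin{cases}\Lambda(x),&x_-<x<x_+,\\
+\infty,&x\notin[x_-,x_+],\end{cases}
\end{equation}
where the inner limit can be taken as either the upper or the lower one.

When $\chi=1$, all the shifts ${\bf y}$ and $\bm\Delta_j$ are bounded by
$C\epsilon A$, and (\ref{B}) is bounded independently of $t$. Setting the
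shifts to zero turns $S_n$, up to two end terms, into the functional
$I_{n+1}$ of the independent fields $\bm\zeta_{-1},\dots,\bm\zeta_{n-1}$.
The error is
\begin{equation}\label{comp}
|S_n-I_{n+1}|\le C\epsilon A\sum_{j=-1}^{n-1}N_j^2+CA^2 .
\end{equation}
For the upper bound we use (\ref{comp}), drop $\chi$, and apply H\"older's
inequality with conjugate exponents $\beta,\beta'$. The growth rate is then
at most
\[
\Lambda(\beta x)/\beta+
\ln\big\langle e^{C\beta'|x|\epsilon AN^2}\big\rangle/\beta' .
\]
This tends to $\Lambda(x)$ when $\epsilon\to0$ and then $\beta\to1$.

For the lower bound we replace $A$ by a fixed $A_1<A$, which can only
decrease the average. The error (\ref{comp}) is then at most
$C\epsilon A_1^3$ per step. Divide the generations into groups of $m$, with
a single generation between consecutive groups. Restrict these separators
further to $N\le A_0$, where $A_0\le A_1$ is the median of $N$. Different
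groups do not overlap in time, and neither do different separators. So
$I_{n+1}$ consists of independent copies of $I_m$, of separator terms
bounded by $CA_0^2$ each, and of cross terms. An incomplete last group
contributes only a bounded factor. The cross terms are odd under a change
of sign of all the separators, which preserves the measure and the
restrictions. Since $\cosh\ge1$, omitting them cannot increase the average.
The growth rate is therefore at least
\[
\frac{\ln\langle e^{xI_m}\chi_m\rangle-C(1+|x|)}{m+1}-C|x|\epsilon A_1^3 ,
\]
where $\chi_m$ imposes $N_j\le A_1$ within one group. We let
$\epsilon\to0$, then $A_1\to\infty$ using monotone convergence, and then
$m\to\infty$. By (\ref{Szego}) and the statement after it, this gives the
lower bound in both cases of (\ref{cut}).

Let us now see what these formulas give. Expanding (\ref{Lambda}), we find
$\lambda(2)=\epsilon^4\Lambda''(0)+O(\epsilon^5)$ with
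\begin{multline*}
\Lambda''(0)=\pi\int{\rm tr}\,(2M_0M_2-M_1^2-M_1^{\dagger2})
\frac{d\omega}{\omega^2}\\
=\pi\int{\rm tr}\,[(K_a-K_b)E_a(K_a-K_b)E_b]
\frac{d{\bf k}_ad{\bf k}_bd\omega}{\omega^2},
\end{multline*}
where $E_a$ and $E_b$ are taken at the same frequency. This is the general
expression of \cite{BFS}. The higher terms of (\ref{Lambda}) involve
${\rm tr}\,{\cal M}^l$ and describe $l$ waves of a common frequency.

The limit of long-lived waves can be taken directly in (\ref{Lambda}).
Since the group velocity does not vanish, the spectrum (\ref{sharp}) gives
a smooth ${\cal M}(\omega)$ of compact support. The matrix for finite $T$
converges to it uniformly and in mean square. Hence $\Lambda$ and $x_\pm$
converge too, and from now on we use (\ref{sharp}).

Consider an isotropic spectrum with
$\Omega'=d\Omega/dk>0$ and with potential and solenoidal parts,
$e_{\bf k}=p_k\hat{\bf k}\hat{\bf k}^T+s_k(1-\hat{\bf k}\hat{\bf k}^T)$.
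Let $\sigma_d$ be the area of the unit sphere and
$\nu=\sigma_dk^{d-1}/(2d\,\Omega')$. The angular integration makes the
matrices $M_i$ multiples of the identity:
\[
M_0=\nu[p+(d-1)s],\quad M_1=\nu k^2p,\quad M_2=\nu k^4p .
\]
Then (\ref{M}) splits into $d$ equal traceless $2\times2$ blocks with the
eigenvalues $\pm\mu_k$, and
\begin{gather}
\Lambda(x)=-\frac d{2\pi}\int_0^\infty
\ln\left(1-x^2\mu_k^2\right)\Omega'\,dk,\label{iso}\\
\mu_k=\frac{\pi\sigma_d\,k^{d+1}}{d\,\Omega\,\Omega'}
\sqrt{(d-1)\,p_ks_k}\ .\nonumber
\end{gather}
The quadratic term gives
\[
\Lambda''(0)=\pi\sigma_d^2\,\frac{d-1}{d}
\int_0^\infty\frac{p_ks_k\,k^{2d+2}}{\Omega^2\,\Omega'}\,dk .
\]
The prefactor is $2\pi^3$ in two dimensions, as in \cite{BFS}. In three
dimensions it is $32\pi^3/3$, twice the value printed in the preprint of
\cite{BFS}. All the higher even terms of (\ref{iso}) are positive, so high
moments grow faster than in a lognormal distribution. The critical order is
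$\alpha_c=1/(\epsilon^2\max\mu_k)$. While the second moment samples the
whole spectrum, $\alpha_c$ is set by the largest $\mu_k$ alone.

In two dimensions the potential and solenoidal components can be correlated
without breaking the rotational symmetry. Let $\hat{\bf n}$ be
$\hat{\bf k}$ turned by $\pi/2$, and add
$c\,\hat{\bf k}\hat{\bf n}^T+c^*\hat{\bf n}\hat{\bf k}^T$ to $e_{\bf k}$,
with $|c|^2\le ps$. In the basis of circular polarizations,
\[
M_0=\nu(p+s\mp2\,{\rm Im}\,c),\qquad M_1=\nu k^2(p\pm ic),
\]
and $M_2$ is unchanged. With $\kappa=\pi^2k^3/(\Omega\Omega')$, the two
blocks of ${\cal M}$ have the traces $\pm2\kappa\,{\rm Re}\,c$ and the
determinant $\kappa^2(|c|^2-ps)$. The four eigenvalues are
\begin{equation}\label{pol}
\mu_i=\kappa\left[\pm\,{\rm Re}\,c\pm\sqrt{ps-({\rm Im}\,c)^2}\,\right],
\end{equation}
with independent signs. They all vanish if and only if $c=\pm i\sqrt{ps}$.
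In that case the velocity of each wave traces an ellipse with one axis
along ${\bf k}$, as it does for inertia-gravity waves. The presence of both
components is thus not sufficient for growth at the fourth order. For a
linear polarization at the angle $\gamma$ to ${\bf k}$, the case simulated
in \cite{BFS}, the nonzero eigenvalues are $\pm\kappa(p+s)\sin2\gamma$.

The limit (\ref{cut}) also determines the tails of the density
distribution. By the G\"artner--Ellis theorem \cite{DZ}, a limiting
generating function that is differentiable on an interval gives the large
deviations at all the slopes attained there. Hence, in the same order of
limits, the probability that $\chi=1$ and $\ln\phi\approx\epsilon^2yt$ on a
trajectory decays as $e^{-tH(y)}$, where $H$ is the Legendre transform of
$\Lambda$. Suppose that $\mu_k$ in (\ref{iso}) is close to a constant $\mu$
in a frequency band of width $\Gamma$ and is zero elsewhere. With
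$b=\Gamma d/2\pi$ and $z=y/(b\mu)$ we get $\Lambda=-b\ln(1-\mu^2x^2)$ and
\[
H=b\left[\sqrt{1+z^2}-1-\ln\frac{1+\sqrt{1+z^2}}2\right].
\]
This is the lognormal parabola $bz^2/4$ only for $|z|\ll1$. For $|z|\gg1$
it is asymptotically linear, which corresponds to a tail probability
falling off as $\phi^{-\alpha_c}$ for the clumps and as $\phi^{\alpha_c}$
for the voids.

We end with an estimate and with the limits of the result. For a narrow
band with rms potential and solenoidal velocities $v_p$ and $v_s$,
Eq.~(\ref{iso}) gives
\[
\alpha_c=\frac{\Omega\,\Gamma d}{\pi k^2v_pv_s},\qquad
\lambda(\alpha)\simeq-b\ln\left(1-\frac{\alpha^2}{\alpha_c^2}\right)
\]
for $1\ll|\alpha|<\alpha_c$. In two dimensions, with $kv_p=kv_s=0.1\,\Omega$
and $\Gamma=0.2\,\Omega$, one has $\alpha_c\approx13$. At
$\alpha=0.8\,\alpha_c$ the rate exceeds the lognormal one by $60\%$, so the
effect can concern moments of moderate order. Our proofs keep the lifetime
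fixed as $\epsilon\to0$, and their constants depend on it. Sharp spectral
lines enter only through the subsequent limit $T\to\infty$; we have not
treated the opposite order of limits. As in \cite{BFS}, the Eulerian flow
is prescribed, and the bound harmonics of a particular nonlinear medium are
not included.

\end{document}
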